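\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{notaconv}{Notation and conventions}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\Ad}{{\boldsymbol A}_{\QQ}}
\newcommand{\uu}{\mathbf u}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\,\mathrm d}
\renewcommand{\rho}{\varrho}

\title[Manin's conjecture for split Ch\^atelet surfaces]
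{A short proof of Manin's conjecture\\ for a family of Ch\^atelet surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A new proof is given of the theorem of de la Bret\`eche, Browning and Peyre
on rational points of bounded height on the Ch\^atelet surfaces
$Y^2+Z^2=f(X)$, where $f$ is a cubic with three distinct rational roots.
It yields Peyre's constant and the error term $O(B(\log B)^{0.966})$.
It uses neither torsors nor upper bounds for multiplicative functions at
polynomial arguments. Its deepest analytic input is the large sieve inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our aim is to give a short and self-contained proof of Manin's conjecture for
the Ch\^atelet surfaces over $\QQ$ with affine equation
\[
Y^2+Z^2=X(a_3X+b_3)(a_4X+b_4).
\]
Weak approximation fails on these surfaces, and by the work of
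Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CTSSD} the Brauer group
accounts for the failure. The conjecture was proved for them by de la
Bret\`eche, Browning and Peyre \cite{BBP}, with Peyre's constant and the error
term $O(B(\log B)^{0.972})$. Other factorisation types were then treated in
\cite{BB4,BT,De}, and Woo \cite{Wo} has obtained an asymptotic formula for
every Ch\^atelet surface over $\QQ$.

The proof in \cite{BBP} has three layers. The rational points are lifted to
versal torsors. The points on the torsors are counted by means of \cite{BB2},
a uniform version of Heath-Brown's theorem \cite{HB} on four linear forms as
sums of two squares. That theorem in turn rests on Nair's bound \cite{Na} for
multiplicative functions at polynomial arguments, in the uniform version of
\cite{BB1}. Bounds of Nair's type are also used in the later works just cited.
Matthiesen \cite{Ma} has a different approach to Heath-Brown's theorem, through
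higher order Fourier analysis, which gives no explicit error term.

We quote none of these results. We count the points on each conic of the natural
fibration, and then open the resulting sum into a sum over divisors of four linear
forms. The difficult terms are those in which each divisor is close to the
square root of its form. Cauchy's inequality just fails to show that their
contribution is negligible. Our main observation, which appears to be new, is
that the large sieve bounds a slightly higher moment of this contribution,
of order $5/4$. As the contribution has sparse support, H\"older's inequality
then saves a power of the logarithm. This replaces Nair's theorem. Moreover
the difficult terms are discarded before any M\"obius inversion is made, so
that no uniformity is needed in their treatment. The other terms are compared
with a single adelic integral, in which Peyre's constant can be recognised
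directly.

Several ingredients are borrowed. Isolating the divisors near the square root,
and playing their mean square against their rarity, is an idea of Hooley
\cite{Ho}, brought to this problem in \cite{HB}. Their rarity is the
multiplication table phenomenon of Erd\H os \cite{Er}, and we use the weights
$z^{\Omega(n)}$ familiar from \cite{HT}. The lattice point argument of
lemma~\ref{lem.level} is that of Daniel \cite{Da} and \cite[lemma 2.1]{HB}.
Summing an asymptotic formula over the fibres of a conic bundle is the strategy
of \cite{BB3}. All that we need of these ideas is proved below.

Section~\ref{sec.geometry} recalls the geometry of the surfaces, and
section~\ref{sec.result} states the theorem. In section~\ref{sec.fibres} we count
points on one fibre. This leads to a sum $\UU(X)$, which is set up in
section~\ref{sec.formulation} and estimated in sections~\ref{sec.middle}
and~\ref{sec.main}. The count is completed in section~\ref{sec.end}, and the
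constant is identified in section~\ref{sec.constant}.

\begin{notaconv}
The letter $p$ denotes a prime, $w$ a place of $\QQ$, and $j$ an element of
$\{1,2,3,4\}$. We write $(\cdot,\cdot)_w$ for the Hilbert symbol and
$\one[\,\cdot\,]$ for the indicator function of a condition. Haar measure on
$\ZZ_p$ has mass $1$. Let $\chi$ be the non-principal character modulo $4$ and
let $r(n)=\sum_{d\mid n}\chi(d)$, so that $n\geq1$ has $4r(n)$ representations as
a sum of two squares. We write $\tau(n)$ for the number of positive divisors of
$n$, and $\tau_K(n)$ for the number of those not exceeding $K$. The number of prime
factors of $n$, with multiplicity, is $\Omega(n)$. Implied constants may depend on the
surface and on the small number $\ve>0$, whose value may change from line to line.

Besides $\tau(n)\ll n^\ve$, we use three textbook estimates. For $y\geq2$, a fixed
integer $q\geq1$ and a fixed $z\in(0,2)$, one has \cite[corollary 2.15]{MV}
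\begin{equation}\label{eq.means}
\sum_{n\leq y}\tau(n)^q\ll y(\log y)^{2^q-1},\qquad
\sum_{n\leq y}z^{\Omega(n)}\ll y(\log y)^{z-1}.
\end{equation}
For complex numbers $c_n$ supported on $M$ consecutive integers, the large sieve
\cite[theorem 7.11]{IK} states that
\begin{equation}\label{eq.ls}
\sum_{k\leq Q}\ \sum_{\substack{a\bmod k\\ \gcd(a,k)=1}}
\Bigl|\sum_nc_n\exp(2\pi ian/k)\Bigr|^2\leq(M+Q^2)\sum_n|c_n|^2.
\end{equation}
Writing $[k_1,\dots,k_q]$ for the least common multiple, we deduce from
\eqref{eq.means} that, for $K\geq2$,
\begin{equation}\label{eq.lcm}
\sum_{k_1,\dots,k_q\leq K}\frac1{[k_1,\dots,k_q]}
\leq\sum_{m\leq K^q}\frac{\tau(m)^q}m\ll_q(\log K)^{2^q}.
\end{equation}
\end{notaconv}

\section{The surfaces}\label{sec.geometry}

As in \cite{BBP}, let $L_j(u,v)=a_ju+b_jv$ be four linear forms, each with coprime
integer coefficients, such that $L_1=u$, $L_2=v$ and
$\Delta_{j,k}=a_jb_k-a_kb_j\neq0$ for $j\neq k$. Put $F=L_1L_2L_3L_4$. The smooth
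projective surface $S$ is obtained by glueing the hypersurfaces
\[
S_1:\ x^2+y^2=t^2F(u,1),\qquad S_2:\ x^2+y^2=t^2F(1,v)
\]
of $\PP^2\times\mathbf A^1$ along $((x:y:t),u)\mapsto((x:y:u^2t),1/u)$. The maps to
$(u:1)$ and $(1:v)$ define a conic bundle $\varphi:S\to\PP^1$. Let $G$ be the fibre
$v=0$ and let $E$ be the divisor $t=0$. Over $\QQ(i)$ the divisor $E$ splits into two
conjugate sections $E^\pm$, and the fibre $L_j=0$ splits into two conjugate lines
$D_j^\pm$. The other fibres are smooth.

On the open set $t=1$ of $S_1$, the form $\varpi=\mathrm du\wedge\mathrm dx/2y$ is regular
and nowhere zero. It has a simple pole along $E$. On the open set $t=1$ of $S_2$ it
becomes $-v^{-2}\,\mathrm dv\wedge\mathrm dx/2y$. Hence
\begin{equation}\label{eq.canonical}
\operatorname{div}(\varpi)=-E-2G.
\end{equation}
The next lemma is classical (see \cite{CTSSD} and \cite[\S7.1]{Sk}). It serves only to
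make the conjectured constant explicit.

\begin{lemma}\label{lem.geometry}
\textup{(a)} The Artin $L$-function of $\Pic(\overline S)$ is $\zeta(s)^2L(s,\chi)^4$.

\textup{(b)} The classes of $E$ and $G$ form a basis of $\Pic(S)$ and generate its
effective cone.

\textup{(c)} The group $\Br(S)/\Br(\QQ)$ has order $4$ and is generated by the quaternion
algebras $(-1,L_j/L_k)$.
\end{lemma}

\begin{proof}
Since $\varphi$ has four degenerate fibres, $\Pic(\overline S)\otimes\QQ$ has the basis
$E$, $G$, $D_j^+-D_j^-$. This gives (a), and shows that a class $D$ in $\Pic(S)$ is
$aE+bG$ with $a,b\in\QQ$. Both $a=D\cdot D_1^+$ and $b=(D-aE)\cdot E^+$ are integers.
The canonical class has square $8-4=4$, so $E^2=-4$ by \eqref{eq.canonical}. If $D$ is a
prime divisor other than $E$, then $2a=D\cdot G\geq0$ and $2b-4a=D\cdot E\geq0$. This
proves (b).

The Brauer group of the generic fibre, a conic, is the quotient of $\Br(\QQ(u))$ by the
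class $(-1,F(u,1))$. An element of $\Br(\QQ(u))$ becomes unramified on $S$ if and only if
its residue at each closed point dies in the function field of the fibre. This means that
the residue is trivial, except possibly at the four points $L_j=0$, where it may be the
class of $-1$. By Faddeev's exact sequence such elements, modulo $\Br(\QQ)$, correspond to
the subsets of $\{1,2,3,4\}$ of even size. The full set corresponds to $(-1,F(u,1))$ and
$\{j,k\}$ to $(-1,L_j/L_k)$, whence (c).
\end{proof}

\section{The height and the main theorem}\label{sec.result}

\begin{nota}
Let $C=\prod_j(|a_j|+|b_j|)^{1/2}$. On $\QQ_p^5$ let $\|\cdot\|_p$ be the maximum norm,
and put
\[
\|(x_0,\dots,x_4)\|_\infty=\max(|x_0|,|x_1|,|x_2|,|x_3|/C,|x_4|/C).
\]
Consider the morphism $S\to\PP^4$ given by $(t:ut:u^2t:x:y)$ on $S_1$ and by
$(v^2t:vt:t:x:y)$ on $S_2$. Let $H$ be the pull-back of the height
$\prod_w\|\cdot\|_w$, and put
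\[
N_{S,H}(B)=\sharp\{P\in S(\QQ):H(P)\leq B\}.
\]
The first coordinate has divisor $E+2G$, so by \eqref{eq.canonical} we may identify it with
the anticanonical section $\varpi^{-1}$. The local measures attached to $H$ by Peyre
\cite[\S2]{Pe} are then given on the open set $t=1$ of $S_1$ by
\begin{equation}\label{eq.localmeasure}
\omega_{H,w}=\frac{|\varpi|_w}{\|(1,u,u^2,x,y)\|_w},
\end{equation}
and by the symmetric formula on $S_2$. By lemma~\ref{lem.geometry}~(a), the Tamagawa
measure on the adelic space $S(\Ad)$ is
\begin{equation}\label{eq.tamagawa}
\omega_H=L(1,\chi)^4\,\omega_{H,\infty}
\prod_p\Bigl(1-\frac1p\Bigr)^2\Bigl(1-\frac{\chi(p)}p\Bigr)^4\omega_{H,p}.
\end{equation}
The conjectured constant is
\[
C_H(S)=\alpha(S)\beta(S)\,\omega_H\bigl(S(\Ad)^{\Br}\bigr).
\]
Here $S(\Ad)^{\Br}$ is the Brauer--Manin set, $\beta(S)=\sharp(\Br(S)/\Br(\QQ))=4$, and
$\alpha(S)$ is the effective cone constant of \cite[d\'efinition 2.4]{Pe}. By
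\eqref{eq.canonical} and lemma~\ref{lem.geometry}~(b),
\begin{equation}\label{eq.alpha}
\alpha(S)=\int_0^\infty\!\!\int_0^\infty\exp(-y_1-2y_2)\rd y_1\rd y_2=\frac12.
\end{equation}
\end{nota}

\begin{theo}\label{theo.main}
Let $\theta=(3-2\sqrt2)/5=0.0343\ldots$ For any $\ve>0$ and $B\geq2$,
\[
N_{S,H}(B)=C_H(S)B\log B+O\bigl(B(\log B)^{1-\theta+\ve}\bigr).
\]
\end{theo}

\begin{rema}
Since $1-\theta<0.966<0.972$, this contains the main theorem of \cite{BBP}. The
2010 preprint of that paper defines $\alpha(S)$ as we do, but records its value as $1$.
The correct value is \eqref{eq.alpha}. The slip does not affect the proof given there,
which uses the definition of $\alpha(S)$ and not its value.
\end{rema}

\section{Counting along the fibres}\label{sec.fibres}

For $\uu=(u,v)$ put $|\uu|=\max(|u|,|v|)$. A star on a sum restricts it to primitive
$\uu\in\ZZ^2$ with $F(\uu)\neq0$. For an integer $n\neq0$ let
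\[
M(n,T)=\sharp\{(x,y,t)\in\ZZ^3:x^2+y^2=nt^2,\ \gcd(x,y,t)=1,\ 0<t\leq T\}.
\]
Each degenerate fibre has one rational point, and $E$ has none. If $\uu$ is primitive and
$F(\uu)\neq0$, the rational points above $(u:v)$ correspond to the primitive solutions of
$x^2+y^2=t^2F(\uu)$ with $t>0$. The image of such a point in $\PP^4$ has the coprime
coordinates $(v^2t,uvt,u^2t,x,y)$. Since $x^2+y^2\leq C^2t^2|\uu|^4$, its height is
$t|\uu|^2$. Therefore
\begin{equation}\label{eq.fibres}
N_{S,H}(B)=\frac12\sideset{}{^*}\sum_{|\uu|\leq B^{1/2}}
M\bigl(F(\uu),B/|\uu|^2\bigr)+O(1).
\end{equation}

\begin{nota}
For a non-zero element $n$ of $\ZZ_p$ (if $w=p$) or of $\RR$ (if $w=\infty$), put
\[
\rho_w(n)=\begin{cases}
1+\frac{p-1}{p+1}v_p(n)&\text{if $w=p\equiv1\bmod4$,}\\[2pt]
\one[(-1,n)_w=1]&\text{otherwise.}
\end{cases}
\]
For a non-zero integer $n$ put $\rho(n)=\prod_w\rho_w(n)$. Let $h$ be the multiplicative
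function given for $\nu\geq1$ by
\[
h(p^\nu)=-\frac{2\cdot\one[p\equiv1\bmod4]}{\nu(\nu+1)(p+1)},
\]
and let $g(n)=\sum_{k\mid n}h(k)$. Note that $\sum_k|h(k)|k^{-\sigma}$ converges for every
$\sigma>0$.
\end{nota}

For $p\equiv1\bmod4$ we have $g(p^\nu)=1-2\nu/((\nu+1)(p+1))$. Hence
$\rho_p(n)=r(p^\nu)g(p^\nu)$ for every odd $p$, where $\nu=v_p(n)$. By Hilbert reciprocity,
$\rho_2(n)=1$ whenever all the other factors of $\rho(n)$ are non-zero. Thus for $n\geq1$
\begin{equation}\label{eq.rho}
\rho(n)=r(n)g(n),\qquad
1\geq g(n)\geq\prod_{p\mid n}\Bigl(1-\frac1p\Bigr)^2\gg(\log\log3n)^{-2}.
\end{equation}

\begin{lemma}\label{lem.conic}
For any integer $n\neq0$ and any $T>0$, we have
\[
M(n,T)=\frac4\pi\rho(n)T+O\bigl(\tau(n)^2T^{2/3}\bigr)
\quad\text{and}\quad
M(n,T)\ll\rho(n)T(\log\log3|n|)^2.
\]
\end{lemma}

\begin{proof}
We may assume that $n>0$. The number of solutions with a given $t$ is $4m_n(t)$, where
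$m_n(t)=\sum_{k\mid t}\mu(k)r(nt^2/k^2)$. This is a product of local factors. Write
$\nu=v_p(n)$. If $p\nmid t$, the factor at $p$ is $r(p^\nu)$. If $v_p(t)=l\geq1$, it is
$r(p^{\nu+2l})-r(p^{\nu+2l-2})$, which equals $2$ for $p\equiv1\bmod4$ and $0$ otherwise.

In particular $4m_1(t)$ counts the representations $t=a^2+b^2$ with $a,b$ coprime and of
opposite parity. Counting lattice points in a disc, we get for all $T>0$
\[
\sum_{t\leq T}m_1(t)
=\frac14\sum_{\substack{k\leq\sqrt T\\ k\text{ odd}}}\mu(k)
\Bigl(\frac{\pi T}{2k^2}+O\Bigl(\frac{\sqrt T}k\Bigr)\Bigr)
=\frac T\pi+O(T^{2/3}).
\]
As $m_n(t)\leq r(n)m_1(t)$, the second assertion follows from \eqref{eq.rho}.

Comparing local factors, we see that $m_n$ is the Dirichlet convolution $m_1*c_n$, where
\[
\sum_k\frac{c_n(k)}{k^s}=\prod_{p\not\equiv1\bmod4}r(p^\nu)
\prod_{p\equiv1\bmod4}\Bigl(1+\nu\,\frac{1-p^{-s}}{1+p^{-s}}\Bigr).
\]
The value at $s=1$ is $\rho(n)$. Since $(1+p^{-2/3})/(1-p^{-2/3})\leq3$ for $p\geq5$, we also
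have $\sum_k|c_n(k)|k^{-2/3}\leq\prod_p(1+3\nu)\leq\tau(n)^2$. The first assertion now
follows from $M(n,T)=4\sum_kc_n(k)\sum_{t\leq T/k}m_1(t)$.
\end{proof}

\section{Formulation of the divisor problem}\label{sec.formulation}

In view of \eqref{eq.fibres} and lemma~\ref{lem.conic}, we have to estimate
\[
\UU(X)=\sideset{}{^*}\sum_{|\uu|\leq X}\rho(F(\uu)).
\]
We shall write the summand in terms of functions which make sense at adelic points.

\begin{nota}
Let $\Delta=4\prod_{j<k}|\Delta_{j,k}|$. We write $w\mid\Delta\infty$ if $w$ is infinite or
divides $\Delta$. Let $\mathcal P_\infty=[-1,1]^2$ and
$\mathcal P_p=\ZZ_p^2\setminus p\ZZ_p^2$. Observe that
\begin{equation}\label{eq.good}
\text{if $p\nmid\Delta$ and $\uu\in\mathcal P_p$, then $p$ divides at most one of the
$L_j(\uu)$.}
\end{equation}
Let $\mathcal X$ be the set of $\uu=(\uu_w)\in\RR^2\times\prod_p\ZZ_p^2$ with
$F(\uu_w)\neq0$ for all $w$. It has full Haar measure, and contains, diagonally, the integer
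vectors with $F(\uu)\neq0$. Divisibility conditions on $\mathcal X$ refer to the finite
components. We define on $\mathcal X$
\[
s_j=\prod_{p\mid\Delta}p^{v_p(L_j(\uu_p))},\qquad s=s_1s_2s_3s_4,\qquad
\ell_j=\frac{|L_j(\uu_\infty)|}{s_j},\qquad
\xi_j=\prod_{w\mid\Delta\infty}(-1,L_j(\uu_w))_w.
\]
At an integer vector, $\ell_j$ is the largest divisor of $L_j(\uu)$ prime to $\Delta$, and
$\xi_j=\chi(\ell_j)$ by Hilbert reciprocity. The places dividing $\Delta\infty$ and the
other places give rise to the weights
\begin{align*}
\Phi&=\one[\xi_1=\dots=\xi_4=1]\prod_{p\mid\Delta}\one[\uu_p\in\mathcal P_p]
\prod_{w\mid\Delta\infty}\rho_w(F(\uu_w)),\\
\Psi&=\prod_{p\nmid\Delta}\Psi_p,\qquad
\Psi_p=\one[\uu_p\in\mathcal P_p]\,g\bigl(p^{v_p(F(\uu_p))}\bigr).
\end{align*}
They satisfy $0\leq\Phi\leq\tau(s)$ and $0\leq\Psi\leq1$. Let $J$ be the integral of $\Phi$
over $\prod_{w\mid\Delta\infty}\mathcal P_w$. Put $\sigma_p=1$ for $p\mid\Delta$ and
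$\sigma_p=\int_{\mathcal P_p}\rho_p(F(\uu))\rd\uu$ for $p\nmid\Delta$, and let
\[
\fS=L(1,\chi)^4\prod_p\Bigl(1-\frac{\chi(p)}p\Bigr)^4\sigma_p.
\]
The proof of lemma~\ref{lem.series} will show that this product converges absolutely.
\end{nota}

\begin{prop}\label{prop.U}
For $X\geq2$ we have $\UU(X)=16J\fS X^2+O\bigl(X^2(\log X)^{-\theta+\ve}\bigr)$.
\end{prop}

The proof ends in section~\ref{sec.main}. We may assume that $X$ is large, and we put
\[
\LL=\log X,\qquad N=\Delta C^2X,\qquad c_0=2^{16},\qquad A=200(c_0+1),\qquad
Z=X^{1/2}\LL^{-A}.
\]
Thus $\Delta|L_j(\uu)|\leq N$ when $|\uu|\leq X$. We shall compare two measures on the part
of $\mathcal X$ where $|\uu_\infty|\leq X$. The first, $\lambda_0$, is $X^{-2}$ times
the counting measure on integer vectors. The second, $\lambda_1$, is $X^{-2}$ times the Haar
measure. They obey the same crude bounds.

\begin{lemma}\label{lem.crude}
Let $\lambda\in\{\lambda_0,\lambda_1\}$. For any integer $k\geq1$ we have
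\[
\lambda(k\mid\uu)\ll k^{-2},\qquad\lambda(k\mid F)\ll k^{-1/5}.
\]
Moreover
\[
\int s^{1/6}\rd\lambda\ll1,\qquad\int\prod_j\tau_N(L_j)^4\rd\lambda\ll\LL^{c_0}.
\]
\end{lemma}

\begin{proof}
The first bound is clear, since the origin is excluded. We also have
$\lambda(k\mid L_j)\ll1/k$. For $\lambda_1$ this holds because $L_j$ is primitive. For
$\lambda_0$ it holds because there are at most $2N/k$ possible non-zero values of $L_j$, each
taken $O(X)$ times. If $k\mid F$, then some $L_j$ is divisible by a divisor of $k$ which is
at least $k^{1/4}$. Hence $\lambda(k\mid F)\ll\tau(k)k^{-1/4}\ll k^{-1/5}$. The third bound
follows, since $s$ divides $F$ and is composed of the finitely many primes dividing $\Delta$.
Finally $\prod_j\tau_N(L_j)^4\leq\sum_j\tau_N(L_j)^{16}$, and we expand the sixteenth power
and apply \eqref{eq.lcm}.
\end{proof}

For $\lambda_0$ the last bound says that, for all $Y\geq2$,
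\begin{equation}\label{eq.tau}
\sum_{\substack{\uu\in\ZZ^2,\ |\uu|\leq Y\\F(\uu)\neq0}}\ \prod_j\tau(L_j(\uu))^4
\ll Y^2(\log Y)^{c_0}.
\end{equation}

Let $\mathcal D$ be the set of quadruples $\dd$ of positive integers prime to $\Delta$ such
that $\max d_j\leq N^{1/2}$ and $\min d_j<Z$. On $\mathcal X$ we define
\[
\Theta=\sum_{\dd\in\mathcal D}\ \prod_j\chi(d_j)\,\one[d_j\mid L_j,\ d_j^2<\ell_j].
\]
At integer vectors we also define
\[
\Pi=\prod_j|f(\ell_j)|,\qquad\text{where}\qquad
f(n)=\sum_{\substack{d\mid n\\Z\leq d<\sqrt n}}\chi(d).
\]

\begin{lemma}\label{lem.split}
We have
\[
\frac{\UU(X)}{X^2}=16\int\Phi\Psi\Theta\rd\lambda_0
+O\Bigl(\int\Phi\,\Pi\rd\lambda_0+X^{-1/3}\Bigr).
\]
\end{lemma}

\begin{proof}
The weight $\Phi\Psi$ vanishes at imprimitive integer vectors. At primitive ones
$\rho(F(\uu))=\Phi\Psi\prod_jr(\ell_j)$, by \eqref{eq.good} and because $r(\ell_j)=0$ unless
$\xi_j=1$. If $\ell\equiv1\bmod4$ is not a square, then pairing $d$ with $\ell/d$ gives
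$r(\ell)=2\sum_{d\mid\ell,\ d^2<\ell}\chi(d)$. Hence, if $\Phi\neq0$ and no $\ell_j$ is a
square,
\[
\prod_jr(\ell_j)=16\,\Theta+16\prod_jf(\ell_j).
\]
If $\ell_j$ is a square, then $|L_j(\uu)|$ is a square times a divisor of $\Delta$. This
happens for $O(X^{3/2})$ vectors, and at each of them all the functions involved are
$O(X^\ve)$.
\end{proof}

\section{Estimating $\UU(X)$: the middle divisors}\label{sec.middle}

In this section we bound the error term in lemma~\ref{lem.split}. Let $I=[Z,N^{1/2}]$.
This interval is covered by $O(\log\LL)$ dyadic intervals. We begin with two facts about $f$
in the spirit of \cite{Ho,HB}: its mean square is almost bounded, and its support is sparse.

\begin{lemma}\label{lem.square}
For $0<y\leq N$ we have $\sum_{n\leq y}f(n)^2\ll y\LL^\ve$.
\end{lemma}

\begin{proof}
Let $f_D(n)$ be the sum of $\chi(d)$ over the divisors $d$ of $n$ with $D\leq d<2D$ and
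$d^2<n$. By Cauchy's inequality it is enough to show that $\sum_{n\leq y}f_D(n)^2\ll y$,
uniformly in $D$. Expand the square, and write the two divisors as $ab$ and $ac$ with
$\gcd(b,c)=1$, so that $n=abce$. The summand is $\chi(a)^2\chi(b)\chi(c)$, and the remaining
conditions are
\[
D\leq ab<2D,\qquad D\leq ac<2D,\qquad ab<ce,\qquad ac<be,\qquad abce\leq y.
\]
For fixed $a,c,e$, the variable $b$ runs over the integers prime to $c$ in an interval. By
M\"obius inversion the sum of $\chi(b)$ is $O(\tau(c))$. The sum is empty unless $a\leq2D/c$
and $e\leq y/(Dc)$. The total is therefore $O(y\sum_c\tau(c)/c^2)=O(y)$.
\end{proof}

\begin{lemma}\label{lem.sparse}
We have $\lambda_0(\Pi\neq0)\ll\LL^{-5\theta+\ve}$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of positive integers $n\leq N$ with a divisor in $I$. If
$\Pi(\uu)\neq0$, then $|u|$ and $|v|$ belong to $\mathcal B$. With $z=\sqrt2$, Cauchy's
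inequality and \eqref{eq.means} give
\[
(\sharp\mathcal B)^2\leq\Bigl(\sum_{n\leq N}z^{\Omega(n)}\Bigr)
\Bigl(\sum_{d\in I}z^{-\Omega(d)}\sum_{e\leq N/d}z^{-\Omega(e)}\Bigr)
\ll N^2\LL^{z-1}\LL^{2(1/z-1)}\log\LL.
\]
The exponent of $\LL$ is $2\sqrt2-3=-5\theta$.
\end{proof}

Any two of the $L_j$ determine $\uu$. So Cauchy's inequality and lemma~\ref{lem.square} show
that $\Pi$ has mean value $O(\LL^\ve)$. To profit from lemma~\ref{lem.sparse} we need the same
bound for a higher moment. The next lemma allows us to insert a divisor of a third form at
almost no cost. It requires no information about $W$ in arithmetic progressions.

\begin{lemma}\label{lem.sieve}
Let $W:\ZZ\to\RR_{\geq0}$ be supported on $[-N,N]$, and assume that $\sum W(n)\ll N\LL^\ve$
and $\sum W(n)^2\ll N\LL^{15}$. Put $V(d)=\sum_{m\equiv n\bmod d}W(m)W(n)$. Then
\[
\sum_{d\in I}V(d)\ll N^2\LL^{3\ve}.
\]
\end{lemma}

\begin{proof}
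Let $V^*(k)$ be the sum of $|\sum_nW(n)\exp(2\pi ian/k)|^2$ over the reduced residues $a$
modulo $k$. By orthogonality $V(d)=d^{-1}\sum_{k\mid d}V^*(k)$. The sum of $1/d$ over the
multiples $d$ of $k$ in $I$ is $O(k^{-1}\log\LL)$, so
\[
\sum_{d\in I}V(d)\ll\log\LL\sum_{k\leq N^{1/2}}\frac{V^*(k)}k.
\]
Let $K=\LL^{15}$. By \eqref{eq.ls}, the terms with $k>K$ contribute
$O(K^{-1}N\sum W(n)^2)=O(N^2)$ to the last sum. For $k\leq K$ we use $V^*(k)/k\leq V(k)$. For
any integer $q>2$, H\"older's inequality gives
\begin{align*}
\sum_{k\leq K}V(k)&=\sum_{m,n}W(m)W(n)\tau_K(m-n)\\
&\leq\Bigl(\sum_nW(n)\Bigr)^{2-4/q}\Bigl(\sum_nW(n)^2\Bigr)^{2/q}
\Bigl(\sum_{|m|,|n|\leq N}\tau_K(m-n)^q\Bigr)^{1/q}.
\end{align*}
By \eqref{eq.lcm} the last sum is
\[
\ll N\sum_{k_1,\dots,k_q\leq K}\Bigl(\frac N{[k_1,\dots,k_q]}+1\Bigr)
\ll_qN^2(\log\LL)^{2^q}.
\]
Hence $\sum_{k\leq K}V(k)\ll_qN^2\LL^{2\ve+30/q}(\log\LL)^{2^q}$. It remains to fix
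$q>30/\ve$.
\end{proof}

\begin{prop}\label{prop.middle}
We have $\int\Pi^{5/4}\rd\lambda_0\ll\LL^\ve$ and
$\int\Phi\,\Pi\rd\lambda_0\ll\LL^{-\theta+\ve}$.
\end{prop}

\begin{proof}
For $n\neq0$ let $n'$ be the largest divisor of $n$ prime to $\Delta$. Put $W(n)=f(n')^2$ for
$0<|n|\leq N$, and $W(n)=0$ otherwise. The positive integers composed of primes dividing
$\Delta$ have a convergent sum of reciprocals, so lemma~\ref{lem.square} gives
$\sum W(n)\ll N\LL^\ve$. Since $W\leq\tau^2$, we have $\sum W(n)^2\ll N\LL^{15}$ by
\eqref{eq.means}.

Write $f_j=|f(\ell_j)|$, and let $i,j,k$ be distinct indices. The integers
$m=\Delta_{j,k}L_i(\uu)$ and $n=\Delta_{i,k}L_j(\uu)$ determine $\uu$. They satisfy
\[
W(m)=f_i^2,\qquad W(n)=f_j^2,\qquad n-m=\Delta_{i,j}L_k(\uu).
\]
As $f_k$ is at most the number of divisors of $L_k(\uu)$ in $I$, lemma~\ref{lem.sieve} yields
\[
\int f_i^2f_j^2f_k\rd\lambda_0\leq X^{-2}\sum_{d\in I}V(d)\ll\LL^\ve.
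\]
Now $\Pi^{5/4}$ is the geometric mean of the four numbers $f_j^2f_{j+1}^2f_{j+2}$, with indices
modulo $4$, so it is at most their sum. This proves the first bound. By H\"older's inequality,
\[
\int\Phi\,\Pi\rd\lambda_0\leq\Bigl(\int\Pi^{5/4}\rd\lambda_0\Bigr)^{4/5}
\lambda_0(\Pi\neq0)^{1/5-\ve}\Bigl(\int\Phi^{1/\ve}\rd\lambda_0\Bigr)^\ve.
\]
Since $\Phi^{1/\ve}\leq\tau(s)^{1/\ve}\ll s^{1/6}$, the second bound follows from
lemmas~\ref{lem.crude} and~\ref{lem.sparse}.
\end{proof}

\section{Estimating $\UU(X)$: the main term}\label{sec.main}

We now show that $\lambda_0$ may be replaced by $\lambda_1$ in the main term of
lemma~\ref{lem.split}, and we evaluate the resulting integral. Here we can afford to lose
fixed powers of $\LL$.

\subsection{Lattice points}
For $\dd\in\mathcal D$ let
$\Gamma_\dd=\{\uu\in\ZZ^2:d_j\mid L_j(\uu)\text{ for all }j\}$. Let $\mathcal E(\dd)$ be the
supremum of
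\[
\bigl|\sharp\bigl((\mathbf a+\Gamma)\cap\mathcal R\bigr)-\Vol(\mathcal R)/\det\Gamma\bigr|
\]
over all $\mathbf a\in\ZZ^2$, all sublattices $\Gamma$ of finite index in $\Gamma_\dd$, and
all convex sets $\mathcal R\subset[-X,X]^2$.

\begin{lemma}\label{lem.level}
We have $\sum_{\dd\in\mathcal D}\mathcal E(\dd)\ll X^2\LL^{c_0-A/2}$.
\end{lemma}

\begin{proof}
Let $\mathbf e_\dd$ be a shortest non-zero vector of $\Gamma_\dd$. In the coordinates given by
a reduced basis of $\Gamma$, the set $\mathcal R$ is convex of diameter
$O(X/|\mathbf e_\dd|)$. Hence $\mathcal E(\dd)\ll1+X/|\mathbf e_\dd|$.

Put $Q=ZN^{3/2}\ll X^2\LL^{-A}$. Then $\sharp\mathcal D\leq4Q$ and
$\det\Gamma_\dd\leq d_1d_2d_3d_4\leq Q$, so $|\mathbf e_\dd|\leq Q^{1/2}$ by Minkowski's
theorem. We group the $\dd$ according to $\mathbf e=\mathbf e_\dd$. A vector with
$F(\mathbf e)\neq0$ belongs to $\Gamma_\dd$ for at most $\prod_j\tau(L_j(\mathbf e))$ values of
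$\dd$. By \eqref{eq.tau} and dyadic summation, such vectors contribute $O(Q^{1/2}\LL^{c_0})$ to
$\sum1/|\mathbf e_\dd|$. The other vectors lie on four lines. Exactly one $L_j$ vanishes at
each of them, so each arises from $O(X^{1/2+\ve})$ values of $\dd$, and together they contribute
$O(X^{1/2+\ve})$. The sum in the lemma is thus $O(Q+XQ^{1/2}\LL^{c_0}+X^{3/2+\ve})$.
\end{proof}

\begin{lemma}\label{lem.compare}
We have $\int\Phi\Psi\Theta\rd\lambda_0=\int\Phi\Psi\Theta\rd\lambda_1+O(\LL^{-1})$.
\end{lemma}

\begin{proof}
Expand the product $\Psi$ and separate the values of $s$. This gives
\[
\Phi\Psi=\sum_{e,k,m}\mu(e)h(k)\Phi_{e,k,m},\qquad
\Phi_{e,k,m}=\Phi\cdot\one[e\mid\uu,\ k\mid F,\ s=m],
\]
where $e$ and $k$ are prime to $\Delta$ and $m$ is composed of primes dividing $\Delta$. The
function $\Phi_{e,k,m}$ is at most $\tau(m)$, and vanishes unless $e\mid\uu$ and $km\mid F$.
Also $|\Theta|\leq\prod_j\tau_N(L_j)$. For either measure $\lambda$, lemma~\ref{lem.crude} and
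H\"older's inequality with exponents $4/3$ and $4$ give
\begin{equation}\label{eq.trivial}
\int\Phi_{e,k,m}(1+|\Theta|)\rd\lambda
\ll\tau(m)\LL^{c_0}\min\bigl(e^{-3/2},(km)^{-3/20}\bigr).
\end{equation}
The minimum is at most $e^{-9/8}(km)^{-3/80}$. So the expansion converges absolutely almost
everywhere, and may be integrated term by term against $\Theta$.

Cut $\mathcal X$ into $O((ekm)^2)$ cells by fixing the signs of the $L_j(\uu_\infty)$ and the
class of $\uu$ modulo $\Delta ekm$. Suppose that $\uu$ and $\uu'$ lie in the same cell and that
$s(\uu)=m$. Then $L_j(\uu'_p)/L_j(\uu_p)\in1+\Delta\ZZ_p$ for $p\mid\Delta$. Since
$4\mid\Delta$, this ratio is a unit and a sum of two squares in $\QQ_p$. Hence $\Phi_{e,k,m}$ is
constant on each cell, and so are the $s_j$ on the cells where it does not vanish.

Fix such a cell and $\dd\in\mathcal D$. The conditions $d_j^2<\ell_j$, with those defining
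the cell, confine $\uu_\infty$ to a convex set $\mathcal R\subset[-X,X]^2$. The congruence
conditions, including $d_j\mid L_j$, are either incompatible or define a coset of
$\Gamma=\Gamma_\dd\cap\Delta ekm\ZZ^2$. In the latter case they define a subset of
$\prod_p\ZZ_p^2$ of measure $1/\det\Gamma$. So the $\lambda_0$-measure and the
$\lambda_1$-measure of the set defined by all these conditions differ by at most
$X^{-2}\mathcal E(\dd)$. By lemma~\ref{lem.level},
\[
\int\Phi_{e,k,m}\Theta\rd(\lambda_0-\lambda_1)\ll\tau(m)(ekm)^2\LL^{c_0-A/2}.
\]
Take the geometric mean of this bound and the two bounds in \eqref{eq.trivial}, with weights
$0.01$, $0.74$ and $0.25$. We obtain
\[
\int\Phi\Psi\Theta\rd(\lambda_0-\lambda_1)
\ll\LL^{c_0-A/200}\sum_{e,k,m}\frac{|h(k)|\tau(m)}{e^{1.09}(km)^{0.0175}}.
\]
The series converges, and $c_0-A/200=-1$.
\end{proof}

\subsection{The singular series}
For a quadruple $\dd$ of positive integers prime to $\Delta$, let $\kappa(\dd)$ be the integral
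of $\Psi\prod_j\chi(d_j)\one[d_j\mid L_j]$ over $\prod_{p\nmid\Delta}\ZZ_p^2$. Put
$\kappa(\dd)=0$ for all other quadruples.

\begin{lemma}\label{lem.series}
For any real numbers $y_1,\dots,y_4>0$, we have
\[
\sum_{d_1<y_1,\dots,d_4<y_4}\kappa(\dd)=\fS+O\Bigl(\sum_jy_j^{-1/4}\Bigr).
\]
\end{lemma}

\begin{proof}
The Dirichlet series of $\kappa$, in four variables, is an Euler product. Its factor at $p$ is
$1$ if $p\mid\Delta$, and otherwise is the power series
\[
K_p(\mathbf z)=\int_{\ZZ_p^2}\Psi_p\prod_j\ \sum_{0\leq\nu\leq v_p(L_j(\uu))}
(\chi(p)z_j)^\nu\rd\uu.
\]
By \eqref{eq.good}, $K_p(1,1,1,1)=\sigma_p$ and no monomial of $K_p$ involves two variables. We
have $\Psi_p=1$ if $p\nmid F$, and $\Psi_p=1+O(1/p)$ on $\mathcal P_p$. So the constant term of
$K_p$ is $1+O(p^{-2})$, the coefficient of $z_j$ is $\chi(p)/p+O(p^{-2})$, and that of
$z_j^\nu$ has modulus at most $p^{-\nu}$.

Write $\kappa$ as the convolution of $\prod_j\chi(d_j)/d_j$ with a function $\kappa'$. The
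Euler factors of $\kappa'$ are those of $\kappa$ multiplied by $\prod_j(1-\chi(p)z_j/p)$. Each
is equal to $1$ plus monomials whose moduli at $z_1=\dots=z_4=p^{1/4}$ have sum $O(p^{-3/2})$.
Therefore
\[
\sum_{\mathbf n}|\kappa'(\mathbf n)|(n_1n_2n_3n_4)^{1/4}<\infty,\qquad
L(1,\chi)^4\sum_{\mathbf n}\kappa'(\mathbf n)=\fS.
\]
For all $y>0$, the sum $\sum_{d<y}\chi(d)/d$ is bounded and equals $L(1,\chi)+O(y^{-1/4})$.
The sum in the lemma is thus
$\sum_{\mathbf n}\kappa'(\mathbf n)\bigl(L(1,\chi)^4+O(\sum_j(n_j/y_j)^{1/4})\bigr)$, as
required.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop.U}]
By lemma~\ref{lem.split}, proposition~\ref{prop.middle} and lemma~\ref{lem.compare}, it remains
to evaluate $\int\Phi\Psi\Theta\rd\lambda_1$. Fix the components $\uu_w$ for
$w\mid\Delta\infty$. This fixes $\Phi$ and the $\ell_j$. The integral of $\Psi\Theta$ over the
other components is
\[
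\sum_{d_j<\sqrt{\ell_j}\ \forall j}\kappa(\dd)
-\sum_{Z\leq d_j<\sqrt{\ell_j}\ \forall j}\kappa(\dd).
\]
By lemma~\ref{lem.series}, the first sum is $\fS+O(\sum_j\ell_j^{-1/8})$. The second is either
empty or an alternating sum of sixteen sums as in that lemma, with all $y_j\geq Z$. Their main
terms cancel, so it is $O(Z^{-1/4})$.

Now $\int\Phi\rd\lambda_1=J$, because $\Phi$ is unchanged when $\uu_\infty$ is multiplied by a
positive number. Moreover $\Phi\ell_j^{-1/8}\ll s^{1/6}|L_j(\uu_\infty)|^{-1/8}$. The integral
of this function is $O(X^{-1/8})$ by lemma~\ref{lem.crude}, as $\lambda_1$ is a product
measure. Hence $\int\Phi\Psi\Theta\rd\lambda_1=J\fS+O(X^{-1/9})$.
\end{proof}

\section{End of the count}\label{sec.end}

Let $B$ be large and put $X=B^{1/2}(\log B)^{-2c_0}$. We split the sum \eqref{eq.fibres} at
$|\uu|=X$.

The range $X<|\uu|\leq B^{1/2}$ consists of $O(\log\log B)$ dyadic pieces.
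Proposition~\ref{prop.U} gives $\UU(Y)\ll Y^2$. By the second assertion of
lemma~\ref{lem.conic}, this range therefore contributes $O(B(\log\log B)^3)$.

For $|\uu|\leq X$ we use the first assertion of lemma~\ref{lem.conic}. By \eqref{eq.tau}, the
error terms contribute
\[
\ll B^{2/3}\sideset{}{^*}\sum_{|\uu|\leq X}\frac{\tau(F(\uu))^2}{|\uu|^{4/3}}
\ll(BX)^{2/3}(\log B)^{c_0}\ll B.
\]
By partial summation and proposition~\ref{prop.U}, the main terms contribute
\[
\frac{2B}\pi\Bigl(\frac{\UU(X)}{X^2}+2\int_1^X\frac{\UU(Y)}{Y^3}\rd Y\Bigr)
=\frac{64}\pi J\fS B\log X+O\bigl(B(\log B)^{1-\theta+\ve}\bigr).
\]
Since $\log X=\frac12\log B+O(\log\log B)$, we have proved that
\begin{equation}\label{eq.final}
N_{S,H}(B)=\frac{32}\pi J\fS B\log B+O\bigl(B(\log B)^{1-\theta+\ve}\bigr).
\end{equation}

\section{The leading constant}\label{sec.constant}

To finish the proof of theorem~\ref{theo.main} we compute $C_H(S)$ by integrating along the
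fibres. Put $\gamma_\infty=\pi$, $\gamma_2=4$, and $\gamma_p=(p+1)/(p-1)$ for odd $p$.

\begin{lemma}\label{lem.local}
The image of $\omega_{H,w}$ under $\varphi$ coincides with the image under
$\uu\mapsto(u:v)$ of the measure $\gamma_w\rho_w(F(\uu))\rd\uu$ on $\mathcal P_w$.
\end{lemma}

\begin{proof}
By the symmetry between $S_1$ and $S_2$, it is enough to work over the points $(u:1)$ with
$|u|_w\leq1$. There the image of $\mathrm d\uu$ is $\mathrm du$ if $w=\infty$, and
$(1-1/p)\rd u$ if $w=p$. On $\mathcal P_w$ the function $\rho_w(F(\uu))$ depends only on
$(u:v)$. Put $n=F(u,1)$, which we may assume to be non-zero. By \eqref{eq.localmeasure}, we must
show that
\[
\int_{x^2+y^2=n}\frac{|\mathrm dx/2y|_w}{\|(1,u,u^2,x,y)\|_w}=\rho_w(n)\times
\begin{cases}\pi&\text{if $w=\infty$,}\\2&\text{if $w=2$,}\\1+1/p&\text{if $w=p>2$.}\end{cases}
\]
With $z=x+iy$, we have $\mathrm dx/2y=(i/2)\rd z/z$ on the conic.

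Suppose first that $\QQ_w(i)$ is a quadratic extension of $\QQ_w$. Then the denominator is $1$.
Indeed $n\leq C^2$ if $w=\infty$, and $z$ lies in the valuation ring $\ZZ_p[i]$ if $w=p$. The
conic has points if and only if $\rho_w(n)=1$. In that case, division by an element of norm $n$
shows that the integral is the same as for $n=1$. This common value is $\pi$ if $w=\infty$. If
$w=p$, it is by Fubini's theorem the measure of $\ZZ_p[i]^\times$ divided by the measure of its
group of norms. The quotient is $\frac12/\frac14=2$ for $p=2$, and
$(1-p^{-2})/(1-p^{-1})=1+1/p$ for $p\equiv3\bmod4$.

If $w=p\equiv1\bmod4$, then $z\in\QQ_p^\times$ parametrises the conic, and the denominator is
$\max(1,|z|_p,|n/z|_p)$. Summing over the valuation of $z$, we get
\[
\Bigl(1-\frac1p\Bigr)\Bigl(v_p(n)+1+\frac2{p-1}\Bigr)=\Bigl(1+\frac1p\Bigr)\rho_p(n).
\qedhere
\]
\end{proof}

\begin{prop}
We have $C_H(S)=32J\fS/\pi$.
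\end{prop}

\begin{proof}
We may ignore the adelic points with a component on a degenerate fibre, since they form a null
set. Take any other point, and represent its image in $\PP^1(\QQ_w)$ by
$\uu_w\in\mathcal P_w$. Then $(-1,F(\uu_w))_w=1$ for all $w$. For $p\nmid\Delta$, it follows
from \eqref{eq.good} that $(-1,L_j(\uu_p))_p=1$ for all $j$. By lemma~\ref{lem.geometry}~(c),
the point lies in $S(\Ad)^{\Br}$ if and only if
\[
\xi_1=\xi_2=\xi_3=\xi_4.
\]
Replacing $\uu_\infty$ by $-\uu_\infty$ preserves $F$ and changes the sign of every $\xi_j$.
So the integral of $\prod_{w\mid\Delta\infty}\rho_w(F(\uu_w))$ over the subset of
$\prod_{w\mid\Delta\infty}\mathcal P_w$ defined by this condition is $2J$. By
\eqref{eq.tamagawa} and lemma~\ref{lem.local},
\[
\omega_H\bigl(S(\Ad)^{\Br}\bigr)
=2J\fS\,\gamma_\infty\prod_p\Bigl(1-\frac1p\Bigr)^2\gamma_p
=2\pi J\fS\prod_{p>2}\Bigl(1-\frac1{p^2}\Bigr)=\frac{16}\pi J\fS.
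\]
Since $\alpha(S)\beta(S)=2$, the proposition follows.
\end{proof}

Together with \eqref{eq.final}, this proves theorem~\ref{theo.main}.

\end{document}
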